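\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem*{localthm}{Local injectivity theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\g{\bar g}
\def\p{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title[The light ray transform by time moments]{The light ray transform in stationary and static spacetimes by time moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feizmohammadi, Ilmavirta and Oksanen proved two injectivity theorems for the light ray transform. One concerns functions on stationary spacetimes that are convexly foliated, or are analytic and free of null cut points. The other concerns tensors of any rank on static spacetimes. We give short proofs of both, starting from one recursion for time moments. For tensors, the potential is obtained by interpolating ray integrals in finitely many directions, which needs no Helmholtz decomposition and no regularity theory for transport equations. In the case without cut points, an integration by parts replaces analytic microlocal analysis, and the assumption of analyticity disappears.
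\end{abstract}

\maketitle

\section{Introduction}

Let $(\mathcal N,\g)$ be a smooth globally hyperbolic Lorentzian manifold of dimension $1+n$, $n\ge2$, that is \emph{stationary}: it carries a complete timelike Killing field. Flowing a spacelike Cauchy hypersurface $N$ along this field identifies $\mathcal N$ with $\R\times N$, and completing the square in $dt$ gives
\begin{equation}\label{metric}
\g=\lambda\big(h-(dt+\omega)^2\big).
\end{equation}
Here $\lambda$ is a positive function, $h$ a Riemannian metric and $\omega$ a one-form on $N$, with $|\omega|_h<1$. In the notation of \cite{FIO}, $\lambda=1/c$, $\omega=-\eta_c$ and $h=g_c+\eta_c\otimes\eta_c$. The metric is \emph{static} if $\omega=0$.

Let $M\subset N$ be a compact $n$-dimensional submanifold with smooth boundary, and put $\M=\R\times M$. We may take $M$ connected with $\p M\neq\emptyset$, since components can be treated separately and each hypothesis below fails on a closed manifold. The boundary need not be convex.

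Tensors are real, symmetric and smooth up to the boundary, and we view an $m$-tensor as a homogeneous polynomial of degree $m$ on each tangent space. Tensors of negative rank are zero. The space $C_c^\infty(\M;\mathcal S^m)$ consists of the $m$-tensors on $\M$ that vanish for large $|t|$.

A \emph{light ray} is an affinely parametrized, future-directed null geodesic $\beta:[0,\ell]\to\M$ that cannot be extended within $\M$. Its endpoints lie on $\p\M$. The light ray transform of a tensor $\alpha$ is
\[
\mathcal L_\beta\alpha=\int_0^\ell\alpha(\dot\beta(\sigma))\,d\sigma ,
\]
and $\mathcal L\alpha=0$ means that $\mathcal L_\beta\alpha=0$ for every light ray. The purpose of this note is to give simpler proofs of the two main theorems of Feizmohammadi, Ilmavirta and Oksanen \cite{FIO}.

\subsection{Functions in stationary geometries}
Let $\tau$ be the time separation function and $\beta:I\to\M$ a future-directed null geodesic. If $\sigma_0=\sup\{\sigma\in I:\tau(\beta(0),\beta(\sigma))=0\}$ is interior to $I$, then $\beta(\sigma_0)$ is a \emph{future null cut point} of $\beta(0)$.

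\begin{hypothesis}\label{h1}
No point of $\M$ has a future null cut point.
\end{hypothesis}

\begin{hypothesis}\label{h2}
We have $n\ge3$, and there is a smooth $\rho:M\to[0,l]$ such that:
\begin{itemize}
\item[(i)] $\rho^{-1}(l)=\p M$, $\rho^{-1}(0)$ has empty interior, and $d\rho\ne0$ where $\rho>0$;
\item[(ii)] if $b$ is the projection to $M$ of a null geodesic, then $(\rho\circ b)''>0$ wherever $(\rho\circ b)'=0$.
\end{itemize}
\end{hypothesis}

\begin{theorem}\label{t1}
Suppose that Hypothesis \ref{h1} or Hypothesis \ref{h2} holds. If $\alpha\in C_c^\infty(\M)$ and $\mathcal L\alpha=0$, then $\alpha=0$.
\end{theorem}

This contains \cite[Theorem 1]{FIO}, where the first hypothesis also requires the metric, the Cauchy hypersurface and the Killing field to be real analytic.

\subsection{Tensors in static geometries}
Write $d^s$ and $\bar d^s$ for the symmetrized covariant derivatives of $h$ and $\g$.

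\begin{hypothesis}\label{h3}
Every geodesic of $(M,h)$ that enters $M$ transversally leaves it in finite time. If a tensor $p$ on $M$ of rank $m$ or $m-1$ integrates to zero along all these geodesics, then $p=d^sp'$ for a tensor $p'$ with $p'|_{\p M}=0$.
\end{hypothesis}

\begin{theorem}\label{t2}
Suppose that $\g$ is static and that Hypothesis \ref{h3} holds. If $\alpha\in C_c^\infty(\M;\mathcal S^m)$ and $\mathcal L\alpha=0$, then
\[
\alpha=\bar d^sT+U\g
\]
for some $T\in C_c^\infty(\M;\mathcal S^{m-1})$ and $U\in C_c^\infty(\M;\mathcal S^{m-2})$ with $T|_{\p\M}=0$.
\end{theorem}

This is \cite[Theorem 2]{FIO}. Conversely, every such tensor is in the kernel of $\mathcal L$, because along a geodesic
\begin{equation}\label{ds}
\frac{d}{d\sigma}T(\dot\beta)=(\bar d^sT)(\dot\beta).
\end{equation}

\subsection{Previous literature}
Ranks $0$ and $1$ of Theorem \ref{t2} were treated in \cite{FIKO}. The proof for all ranks in \cite{FIO} tracks two Helmholtz decompositions through the Taylor coefficients of the Fourier transform in time.

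The closest work to ours is by Oksanen, Paternain and Sarkkinen \cite{OPS}, who also allow stationary metrics. They apply the Taylor expansion to the solution of a transport equation. Lemma \ref{moments} is their induction, written for time moments and along one ray at a time; its scalar case is in \cite{FIKO,FIO}, and moments are also used in \cite{BMO}. The simplification lies in what surrounds this induction. The argument of \cite{OPS} uses smoothness of the transport solution on the whole sphere bundle, spherical harmonics, the equivalence of solenoidal injectivity with a degree property, an explicit computation of the gauge, and the conformal invariance result of \cite{FIO}. We replace these by \eqref{ds} and one interpolation. The interpolation rests on the familiar fact that an open set of directions determines a tensor, which is exploited for instance in \cite{TT}.

Under the analytic form of Hypothesis \ref{h1}, the proof in \cite{FIO} excludes conjugate points and then invokes the analytic microlocal theorem of Frigyik, Stefanov and Uhlmann \cite{FSU}. We derive instead a form of the energy identity of Mukhometov \cite{Mu} and Pestov, whose magnetic version is due to Dairbekov, Paternain, Stefanov and Uhlmann \cite{DPSU}. Non-convex boundaries were treated in the Riemannian case in \cite{D,GMT}; see also \cite[Section 8]{PS}. Here they are handled by Lemma \ref{sobolev}.

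Under Hypothesis \ref{h2} we rely, as \cite{FIO} does, on Zhou's extension of the local theorem of Uhlmann and Vasy \cite{UV,Z}. We do not simplify that theorem. It is used only in Section \ref{foliation}, and everything else is proved from textbook facts.

\subsection{Outline}
Section \ref{prelim} reduces the problem to time-independent tensors. Theorem \ref{t1} is proved in Section \ref{stationary} and Theorem \ref{t2} in Section \ref{static}. Either of these two sections can be read without the other.

\section{Preliminaries}\label{prelim}

\subsection{Null geodesics}
From now on $\ip\cdot\cdot$, $|\cdot|$, $\nabla$ and the unit sphere bundle $SM$ refer to $h$. Define the skew-symmetric map $Y$ by $\ip{Yv}{z}=d\omega(v,z)$. A \emph{magnetic geodesic} is a unit speed solution of $\nabla_{\dot b}\dot b=Y\dot b$. A \emph{chord} is a compact magnetic geodesic segment in $M$ that cannot be extended within $M$.

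For the metric $h-(dt+\omega)^2$, the geodesic equations say that $E=\dot t+\omega(\dot b)$ is constant and that $\nabla_{\dot b}\dot b=E\,Y\dot b$. The geodesic is null when $|\dot b|=|E|$. The conformal factor $\lambda$ changes only the parametrization of null geodesics. Thus, up to an affine change of the parameter $\sigma$, the light rays are the curves $(t(s),b(s))$ with
\begin{equation}\label{rays}
b\text{ a chord},\qquad \frac{dt}{ds}=1-\omega(\dot b),\qquad d\sigma=\lambda\,ds .
\end{equation}

\subsection{Time moments}
Write tangent vectors of $\M$ as $(t,w)$, where $t$ is the time coordinate of the base point and $w\in\R\times TM$. A time-independent tensor is a function of $w$ alone. The \emph{moments} of a function $\phi(t,w)$ are
\[
\phi_k(w)=\int_\R t^k\phi(t,w)\,dt,\qquad k=0,1,\dots
\]
By the Weierstrass approximation theorem, they determine $\phi$ if it is continuous and compactly supported in $t$.

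The time-independent version of our problem is the following property.
\begin{itemize}
\item[$(P_m)$] Every time-independent $m$-tensor $a$ with $\mathcal La=0$ agrees on null vectors with $\bar d^sV$, for some time-independent $(m-1)$-tensor $V$ vanishing on $\p\M$.
\end{itemize}
For $m=0$ the conclusion is that $a=0$.

\begin{lemma}\label{moments}
Assume $(P_m)$, and let $\alpha\in C_c^\infty(\M;\mathcal S^m)$ satisfy $\mathcal L\alpha=0$. Define $u$ on the vectors tangent to light rays by
\[
u(\dot\beta(\sigma))=\int_0^\sigma\alpha(\dot\beta(\sigma'))\,d\sigma'.
\]
Then each moment $u_k$ is the restriction of a time-independent $(m-1)$-tensor $V_k$ vanishing on $\p\M$. If $m=0$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Take a light ray and write $\dot\beta(\sigma)=(t(\sigma),w(\sigma))$. Its time translates are light rays too. Hence $u(r+t(\sigma),w(\sigma))$ is smooth in $(r,\sigma)$, has $\sigma$-derivative $\alpha(r+t(\sigma),w(\sigma))$, and vanishes for large $|r|$ and for $\sigma=0,\ell$. So
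\[
u_k(w(\sigma))=\int_\R(r+t(\sigma))^k\,u(r+t(\sigma),w(\sigma))\,dr
\]
vanishes for $\sigma=0,\ell$ and satisfies
\begin{equation}\label{recursion}
\frac{d}{d\sigma}u_k(w)=\alpha_k(w)+k\,dt(w)\,u_{k-1}(w).
\end{equation}

Put $V_{-1}=0$ and argue by induction on $k$. The right side of \eqref{recursion} is the value at $w$ of the time-independent $m$-tensor $a=\alpha_k+kV_{k-1}\,dt$. Integrating gives $\mathcal La=0$, so $(P_m)$ provides $V_k$, vanishing on $\p\M$, with $\bar d^sV_k=a$ on null vectors. By \eqref{ds} and \eqref{recursion}, $u_k-V_k$ is constant along each light ray, and it vanishes at the initial point. This completes the induction.

If $m=0$, then $\alpha_k=a=0$ at every step, and so $\alpha=0$.
\end{proof}

\section{Injectivity in stationary geometries}\label{stationary}

By Lemma \ref{moments}, Theorem \ref{t1} follows from $(P_0)$. In view of \eqref{rays}, we put $f=\lambda a\in C^\infty(M)$ and have to show that
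\begin{equation}\label{If}
\int_b f\,ds=0\quad\text{for every chord }b
\end{equation}
implies $f=0$.

\subsection{The case without cut points}
Assume Hypothesis \ref{h1} and \eqref{If}. For a curve $c$ in $M$, let
\[
\A(c)=\int\big(|\dot c|-\omega(\dot c)\big)\,ds .
\]

\begin{lemma}\label{minimal}
Every magnetic geodesic segment in $M$ minimizes $\A$ among the curves in $M$ with the same endpoints. Every vector of $SM$ is tangent to a chord.
\end{lemma}

\begin{proof}
Lift the segment $b$ to a null geodesic $\beta$ from $p$ to $q$. Then $t(q)-t(p)=\A(b)$. If a competitor $c$ has $\A(c)<\A(b)$, its lift with $\dot t=|\dot c|-\omega(\dot c)+\varepsilon$ is a timelike curve from $p$ to $q$ for a suitable $\varepsilon>0$. Then $\tau(p,\cdot)>0$ near $q$, while $\tau(p,\cdot)=0$ on an initial piece of $\beta$ by strong causality. So $\beta$ contains a cut point of $p$, a contradiction. The second claim follows because minimizers have bounded length, as $M$ is compact and $|\omega|<1$.
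\end{proof}

For the rest of this subsection, $u$ denotes the function on $SM$ given along each chord $b:[0,\ell]\to M$ by $u(\dot b(s))=\int_0^sf(b(s'))\,ds'$.

Call a chord \emph{regular} if it is nowhere tangent to $\p M$. The other chords pass through $S\p M$, which has dimension $2n-3$, so their tangent vectors form a null set in the $(2n-1)$-dimensional manifold $SM$. A regular chord meets $\p M$ only at its ends. By the implicit function theorem, $u$ is smooth near its tangent vectors. By \eqref{If}, $u$ vanishes on $\p SM$ near both ends.

\begin{lemma}\label{sobolev}
The function $u$ belongs to $W^{1,1}(SM)$.
\end{lemma}

\begin{proof}
Let $\varphi_s$ be the magnetic flow on $SN$, made complete by cutting off its generator away from $SM$. Extend $u$ and $f$ by zero to functions on $SN$. Given $z_0\in SM$, Lemma \ref{minimal} provides $r>0$ with $\varphi_{-r}z_0\notin SM$. For almost every $z$ near $z_0$,
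\[
u(z)=\int_{-r}^0f(\varphi_sz)\,ds,
\]
because each completed visit of the orbit to $M$ is a chord and contributes zero.

The distributional gradient of the extended $f$ is a measure bounded by a multiple of $\mu+\mu_\p$, where $\mu$ is volume and $\mu_\p$ is surface measure on $\p SM$. Hence near $z_0$ the gradient of $u$ is bounded by a multiple of $\mu+\nu$, where $\nu$ is the image of $ds\,d\mu_\p$ under
\[
[0,r]\times\p SM\ni(s,z)\mapsto\varphi_sz .
\]
This map is a local diffeomorphism outside the null set $[0,r]\times S\p M$. So the finite measure $\nu$ is absolutely continuous, and $u$ is $W^{1,1}$ near $z_0$. The claim follows by compactness.
\end{proof}

Let $Z(x,v)\perp v$ be the gradient of $u$ along the sphere $S_xM$.

\begin{lemma}\label{index}
On every regular chord $b$, with $v=\dot b$,
\[
\int_b\ip{\nabla f-fYv}{Z}\,ds\ge0 .
\]
\end{lemma}

\begin{proof}
We show that this integral is the second variation of $\A$ in the direction $Z$. Dots denote covariant derivatives along $b$, and $\perp$ denotes projection onto $v^\perp$.

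With fixed endpoints, the first variation of $\A$ at a curve $c$ in the direction $K$ is $-\int\ip{\nabla_s(\dot c/|\dot c|)-Y\dot c}{K}\,ds$. The linearization at $b$ of $\nabla_s(\dot c/|\dot c|)-Y\dot c$ is
\begin{equation}\label{jacobi}
K\mapsto\nabla_s(\dot K^\perp)-Y\dot K+CK,
\end{equation}
where $CK=R(K,v)v-(\nabla_KY)v$ involves no derivatives of $K$. The second variation is therefore
\[
Q(K)=\int_b\Big(|\dot K^\perp|^2+\ip{Y\dot K}{K}-\ip{CK}{K}\Big)\,ds .
\]
The field $Z$ vanishes at both ends of $b$, since $u=0$ on $\p SM$ nearby. By transversality, the curves $\exp_b(\varepsilon Z)$ stay in $M$ for small $\varepsilon$. So $Q(Z)\ge0$ by Lemma \ref{minimal}.

Let $H$ be the horizontal gradient of $u$. Thus the derivative of $u(\dot b)$ under a variation through unit speed curves, with variation field $K$, is $\ip HK+\ip Z{\dot K}$. The equation $\frac d{ds}u(\dot b)=f$ reads
\begin{equation}\label{along}
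\ip Hv+\ip Z{Yv}=f .
\end{equation}
Now vary $b$ through magnetic geodesics. Then $\dot K\perp v$, and $\ddot K=Y\dot K-CK$ by \eqref{jacobi}. Differentiating $\frac d{ds}u(\dot b)=f$ in the variation parameter gives
\[
\ip{\dot H}{K}-\ip{CK}{Z}+\ip{H+\dot Z-YZ}{\dot K}=\ip{\nabla f}{K}.
\]
At any given interior point, $K$ and $\dot K\perp v$ can be prescribed freely. Taking $K=0$ and using \eqref{along}, and then taking $K=Z$ and $\dot K=0$, we get
\[
H=fv+YZ-\dot Z^\perp,\qquad \ip{\nabla f}{Z}=\ip{\dot H}{Z}-\ip{CZ}{Z}.
\]
Integrate the second identity by parts and insert the first. Since $\ip vZ=0$ implies $-\ip v{\dot Z}=\ip{Yv}Z$, the result is
\[
\int_b\ip{\nabla f}{Z}\,ds=Q(Z)+\int_bf\ip{Yv}{Z}\,ds. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} under Hypothesis \ref{h1}]
On each sphere $S_xM$, the rotation field $Yv$ is divergence free and $(\nabla f)^\perp$ has divergence $-(n-1)\,df(v)$. By Lemma \ref{sobolev} we may integrate by parts on the spheres, which gives
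\begin{equation}\label{parts}
\int_{SM}\ip{\nabla f-fYv}{Z}\,d\mu=(n-1)\int_{SM}u\,df(v)\,d\mu .
\end{equation}
The magnetic flow preserves $\mu$, its generator being the geodesic vector field plus the vertical field $Yv$. So an integral over $SM$ can be computed by integrating first along regular chords and then against a positive measure on these chords (Santal\'o's formula). By Lemma \ref{index}, the left side of \eqref{parts} is nonnegative. On each chord $\int u\,df(v)\,ds=-\int f^2\,ds$, so the right side equals $-(n-1)\int_{SM}f^2\,d\mu$. Hence $f=0$.
\end{proof}

\subsection{The case of a convex foliation}\label{foliation}
We use the following result from Zhou's appendix to \cite{UV}; see also \cite[Theorem 1.1]{Z}. It holds for general families of curves, and we state it for magnetic geodesics.

\begin{localthm}
Let $D$ be a domain in a Riemannian manifold of dimension at least three, given near $p\in\p D$ by $\rho<c$, with $\rho$ smooth and $d\rho(p)\neq0$. Suppose that $(\rho\circ b)''>0$ at $p$ for every magnetic geodesic $b$ tangent to $\p D$ at $p$. Then $p$ has arbitrarily small neighbourhoods $O$ in $\overline D$ with this property: a smooth function on $\overline D$ vanishes in $O$ if it integrates to zero over all magnetic geodesic segments in $O$ with endpoints on $\p D$.
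\end{localthm}

\begin{proof}[Proof of Theorem \ref{t1} under Hypothesis \ref{h2}]
Suppose that $f\ne0$ satisfies \eqref{If}. Let $c$ be the maximum of $\rho$ on $\supp f$, attained at $p$. Then $c>0$ by (i). Put $D=\{\rho<c\}$.

Take a magnetic geodesic segment in $\overline D$ with endpoints on $\p D$, and continue it past either end. By (ii) and compactness, there is $\delta>0$ such that $(\rho\circ b)''\ge\delta$ whenever $|(\rho\circ b)'|\le\delta$. So $\rho$ increases strictly along the continuation and reaches $l$ in finite time. The segment thus extends to a chord, and $f=0$ on the added parts. By \eqref{If}, $f$ integrates to zero over the segment. The local injectivity theorem gives $f=0$ near $p$, contradicting $p\in\supp f$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{static}

Now $\g=\lambda(h-dt^2)$ and the chords are geodesics of $h$. By \eqref{rays}, a light ray over a chord $\gamma$ has velocity $\dot\beta=\lambda^{-1}(1,\dot\gamma)$, with $d\sigma=\lambda\,ds$.

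Call a tensor \emph{reduced} if it has the form $p+q\,dt$, where $p$ and $q$ do not contain $dt$. We use two algebraic facts.
\begin{itemize}
\item[(a)] Every tensor is the sum of a reduced tensor and a multiple $U\g$ of the metric. To see this, replace $dt^2$ repeatedly by $h-\g/\lambda$. This pointwise linear operation preserves smoothness and time independence.
\item[(b)] A reduced tensor at a point $(t,x)$ is zero if it vanishes at $(1,v)$ for all $v$ in a nonempty open subset of $S_xM$. Indeed, the polynomial $p+q$ then vanishes on the whole sphere, and $p$ and $q$ are homogeneous of opposite parity.
\end{itemize}

\begin{lemma}\label{Pm}
Hypothesis \ref{h3} implies $(P_m)$.
\end{lemma}

\begin{proof}
Let $a$ be a time-independent $m$-tensor with $\mathcal La=0$. By (a), $\lambda^{1-m}a=p+q\,dt$ on null vectors, where $p$ and $q$ are tensors on $M$ of ranks $m$ and $m-1$. For a light ray over a chord $\gamma$,
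\[
0=\mathcal L_\beta a=\int p(\dot\gamma)\,ds+\int q(\dot\gamma)\,ds .
\]
Reversing $\gamma$ changes the sign of exactly one of these integrals, so both vanish. Hypothesis \ref{h3} gives $p=d^sp'$ and $q=d^sq'$, with $p'$ and $q'$ vanishing on $\p M$. Put $V=\lambda^{m-1}(p'+q'\,dt)$. Along any null geodesic parametrized as above, $V(\dot\beta)=p'(\dot\gamma)+q'(\dot\gamma)$. By \eqref{ds},
\[
(\bar d^sV)(\dot\beta)=\lambda^{-1}\big(p(\dot\gamma)+q(\dot\gamma)\big)=a(\dot\beta). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{Pm}, Lemma \ref{moments} applies. It settles the case $m=0$, so let $m\geq1$ and take $u$ and $V_k$ from that lemma. By (a) we may assume that each $V_k$ is reduced. We show that $u$ is the restriction of a smooth tensor.

Fix $x_0\in M$. Let $v_0$ be the final unit velocity of a shortest path from $\p M$ to $x_0$, or the inward unit normal if $x_0\in\p M$. This path is a geodesic, and it meets $\p M$ only at its initial point, orthogonally. By the implicit function theorem, there is a neighbourhood $\mathcal V$ of $v_0$ in $SM$ such that the geodesic through each $v\in\mathcal V$ entered $M$ transversally, and the time since entry is smooth and bounded on $\mathcal V$. By Hypothesis \ref{h3} these geodesics are chords. Hence $u(t,(1,v))$ is defined and smooth on $\R\times\mathcal V$, and it vanishes for large $|t|$.

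By (b), the evaluations at the vectors $(1,v)$, $v\in\mathcal V\cap S_{x_0}M$, span the dual of the space of reduced $(m-1)$-tensors at $x_0$. Choose $v_1,\dots,v_d$ giving a basis. Extend them to smooth vector fields with values in $\mathcal V$, on a neighbourhood $O$ of $x_0$ where they still give a basis. Put $w_j=(1,v_j)$. The conditions
\begin{equation}\label{interpolate}
T(t,w_j)=u(t,w_j),\qquad j=1,\dots,d,
\end{equation}
define a smooth reduced $(m-1)$-tensor $T$ on $\R\times O$ that vanishes for large $|t|$. Its moment $T_k$ is reduced and agrees with $V_k$ at every $w_j$. Therefore
\[
T_k=V_k\quad\text{over }O,\qquad k=0,1,\dots
\]
Since moments determine a function, the tensors so defined agree on overlaps, vanish on $\p\M$, and equal $u$ on every vector tangent to a light ray. As $M$ is compact, they form a single $T\in C_c^\infty(\M;\mathcal S^{m-1})$.

Differentiating $T=u$ along light rays and using \eqref{ds}, we find that $\alpha-\bar d^sT$ vanishes on their tangent vectors. At each point of $\M$, these include $(1,v)$ for an open set of unit vectors $v$. By (a) and (b), $\alpha-\bar d^sT=U\g$ with $U\in C_c^\infty(\M;\mathcal S^{m-2})$.
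\end{proof}

\begin{remark}
If $\alpha$ vanishes near $\p\M$, then so do $T$ and $U$. Indeed, for $x_0$ in a thin collar of $\p M$, the integrals in \eqref{interpolate} are taken over short segments on which $\alpha=0$. By (b), each $V_k$ also vanishes in this collar, so Hypothesis \ref{h3} is then needed only for tensors supported in the interior of $M$.
\end{remark}

\begin{remark}
The assumption $\omega=0$ matters only in Lemma \ref{Pm}. In the rest of this section one can replace $dt$ by $dt+\omega$ and $(1,v)$ by $(1-\omega(v),v)$. The shortest path is replaced by a minimizer of $\int(|\dot c|-\omega(\dot c))\,ds$, which is transversal to $\p M$ by the first variation formula. Thus the conclusion of Theorem \ref{t2} holds for every stationary metric that satisfies $(P_m)$ and has a non-trapping magnetic flow. This is the counterpart of the theorem of \cite{OPS}.
\end{remark}

\end{document}
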